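\documentclass[a4paper]{article}
\usepackage{a4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\f}[1][p]{\mathbb{F}_{#1}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{The essential ideal in group cohomology has unbounded nilpotency degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every prime~$p$ and every~$r$ we construct a nonabelian finite $p$-group
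with $r$ essential mod~$p$ cohomology classes whose product is nonzero.
This answers a question of Green and disproves the Essential Conjecture at all
primes. The largest nilpotency degree attained by a $d$-generator group grows
exponentially with~$d$, and Minh's relation $x^p=0$ is the only polynomial
identity for essential classes of even degree.

The proof combines graph products of cyclic groups with a calculation
based on the Lang map.
\end{abstract}

\section{Introduction}
Let $G$ be a finite $p$-group, and write $H^*(G)$ for $H^*(G,\f)$. The essential
ideal $\Ess(G)$ consists of the classes which vanish on all proper subgroups.
Unless $G$ is elementary abelian this ideal is nilpotent, and Mui and
Marx~\cite{Mui,Marx} conjectured that its square is then zero.

Green~\cite{Green} refuted this Essential Conjecture for $p=2$, using the Sylow
$2$-subgroup of $\mathit{SU}_3(4)$. He reported that $\Ess(G)^3=0$ for that
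group, and asked whether higher powers can be nonzero for other groups. We know
of no earlier example with $\Ess(G)^3\neq0$, and of no counterexample at an odd
prime. In the other direction, Minh~\cite{Minh} proved that $x^p=0$ for each
essential class~$x$ of a group which is not elementary abelian, and Pakianathan
and Yal\c{c}{\i}n~\cite{PY} derived upper bounds for the nilpotency degree from
actions without fixed points.
\medskip

\noindent
We answer Green's question in full.

\begin{theorem}
\label{theorem:main}
For every prime $p$ and every $r\geq1$ there is a nonabelian finite $p$-group
$G$ with $\Ess(G)^r\neq0$. More precisely, let $h,n$ be positive integers with
\begin{equation}
\label{eqn:parameters}
p^{n-4h-4}\geq 2n+4 \qquad\text{and}\qquad p^h>r(4n+10)\,.
\end{equation}
Then there is such a group $G$ with $2n$ generators. It has essential classes
$e_1,\ldots,e_r$, all of the same even degree, such that $e_1\cdots e_r$ is not
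in the linear span of the other monomials of length~$r$ in the~$e_i$.
\end{theorem}

\noindent
Condition~\eqref{eqn:parameters} holds for $n=5h+4$ once $h$ is large.
Theorem~\ref{theorem:main} is proved in Section~\ref{section:essential}.

The dependence of $r$ on the number of generators has the correct exponential
form. Let $\nu_p(d)$ be the least $r$ such that $\Ess(G)^r=0$ for every
$p$-group $G$ which has at most $d$ generators and is not elementary abelian.

\begin{theorem}
\label{theorem:growth}
For all $p$ and all $d\geq1$ one has
\[
\frac{p^{d/8-3}}{(2d+10)^{5/4}} \;\leq\; \nu_p(d) \;\leq\; 2p^{d/2}\,.
\]
\end{theorem}

\noindent
This is proved in Section~\ref{section:growth}. The lower bound is the new part;
the upper bound is obtained by the method of~\cite{PY}.

Theorem~\ref{theorem:main} has three corollaries. The first says that Minh's
theorem is best possible: his exponent cannot be lowered, and no further
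polynomial identity holds for all essential classes of even degree.

\begin{corollary}
For all $p$ and $s$ there is a nonabelian finite $p$-group with essential classes
$x_1,\ldots,x_s$ of even degree which generate a subalgebra isomorphic to
$\f{}[X_1,\ldots,X_s]/(X_1^p,\ldots,X_s^p)$.
\end{corollary}

\begin{proof}
Take $r=s(p-1)$, divide the $e_j$ into $s$ sets of size $p-1$, and let $x_i$ be
the sum of the $i$th set. Then $x_i^p=0$ by Minh's theorem. The product
$\prod x_i^{p-1}$ is $((p-1)!)^s e_1\cdots e_r$ plus a combination of other
monomials, and so it is nonzero. But every nonzero ideal of the truncated
polynomial algebra contains $\prod X_i^{p-1}$.
\end{proof}

\noindent
The other two extend the corollaries in~\cite{Green} to all primes, all powers
and all dimensions.

\begin{corollary}
For all $p$ and $r$ there is a nonabelian finite $p$-group $G$ such that
$\Ess(G)^r$ is not contained in the ideal generated by transfers from proper
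subgroups.
\end{corollary}

\begin{proof}
That ideal is annihilated by $\Ess(G)$. Choose $G$ with $\Ess(G)^{r+1}\neq0$.
\end{proof}

\noindent
Injectivity of $H^*(G)\to H^*_G(X)$ is a classical criterion for an elementary
abelian group to have a fixed point on a finite-dimensional complex~$X$. The link
between such criteria and powers of the essential ideal comes from~\cite{PY}.

\begin{corollary}
For all $p$ and $r$ there is a nonabelian finite $p$-group $G$ with the following
property. A $G$-CW-complex $X$ of dimension at most $r$ has a fixed point if and
only if $H^*(G)\to H^*_G(X)$ is injective.
\end{corollary}

\begin{proof}
Choose $G$ with $\Ess(G)^{r+1}\neq0$. A fixed point splits the map. If there is
none, then $\Ess(G)^{r+1}$ lies in the kernel by Lemma~\ref{lemma:complex}.
\end{proof}

\noindent
Two questions remain open. We do not determine the constant in the exponent of
$\nu_p(d)$, beyond placing it between $1/8$ and $1/2$. And we do not decide what
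happens for the Sylow $2$-subgroups of $\mathit{SU}_3(2^n)$, the family which
Green suggested. Our groups arise as sufficiently large finite quotients of an
infinite group.
\medskip

\noindent
The proof starts from a class $\zeta$ with twisted coefficients which vanishes on
all proper subgroups, in the spirit of the universal essential class
of~\cite{PY}. Section~\ref{section:base} gives a $p$-group on which high powers of
$\zeta$ are nonzero. One can untwist the coefficients by forming a semidirect
product with a suitable module~$N$, but this creates new maximal subgroups. We
remove them by identifying the generators of $N$ with relators in an infinite
group. Sections \ref{section:graph}~and~\ref{section:relations} construct a group
with enough relators for which this identification does not destroy the classes.

\section{The base group and a twisted class}
\label{section:base}

\begin{notation}
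Fix $r,h,n$ satisfying Eqn.~\eqref{eqn:parameters}, and set
\[
Q=p^n\,,\qquad \theta=p^{2h+2}\,,\qquad q=Q/\theta\,,\qquad F=\f[Q]\,.
\]
So $q/\theta\geq2n+4$. Write $\Tr$ for the trace $F\to\f$. Coefficients are in
$\f$ unless stated otherwise. We shall often use the fact that
$\sum_{v\in F}v^j$ is $-1$ if $j$ is a positive multiple of $Q-1$, and is zero
for all other $j\geq0$.
\end{notation}

Let $B$ be the additive group of polynomials in $F[T]$ of degree less than~$q$,
and let $\lc(f)$ be the coefficient of $T^{q-1}$ in~$f$. Let $A$ be the additive
group of~$F$, acting on $B$ by $(v\cdot f)(T)=f(T-v)$. Set
\[
P=B\rtimes A \qquad\text{and}\qquad V=F\times A\,.
\]
Then $V$ is elementary abelian of rank $2n$, and $(f,v)\mapsto(\lc(f),v)$ is a
surjection $P\to V$.

\begin{lemma}
\label{lemma:base}
\begin{enumerate}
\item[(a)] The kernel of $P\to V$ is the commutator subgroup of~$P$.
\item[(b)] If $f\in B$ and $\Tr f(v)=0$ for all $v\in F^*$, then $\lc(f)=0$.
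\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subgroup $[B,A]$ is an $F$-subspace which contains
$(T-v)^{q-1}-T^{q-1}$ for every~$v$. The binomial coefficients $\binom{q-1}{i}$
are nonzero mod~$p$, and the functions $v,v^2,\ldots,v^{q-1}$ on $F$ are linearly
independent. So $[B,A]$ contains $T^i$ for each $i<q-1$.

(b) Multiplication by $p$ modulo $Q-1$ rotates the $n$ digits in base~$p$. So for
$0\leq j<q$ and $0\leq i<n$, the congruence $jp^i\equiv q-1 \pmod{Q-1}$ forces
$j=q-1$ and $i=0$. Hence $\sum_v v^{Q-q}\Tr f(v)=-\lc(f)$.
\end{proof}

\noindent
Choose one nonzero element $\chi$ from each line in $H^1(V)$, and let
$\xi\in H^{m+1}(V)$ be the product of their Bocksteins $\beta\chi$. Thus
$m+1=2(Q^2-1)/(p-1)$, and $\xi$ is essential.

Let $I$ be the augmentation ideal of $\f V$, and $\delta\in H^1(V,I)$ the class of
the cocycle $v\mapsto v-1$. For a $V$-module $M$ and a subgroup $H\leq V$, cup
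product with $\delta$ followed by evaluation is a map
$H^i(H,I^*\otimes M)\to H^{i+1}(H,M)$. Up to sign it is the connecting map of
$0\to M\to(\f V)^*\otimes M\to I^*\otimes M\to0$, and so it is bijective for
$i\geq1$. Therefore there is a unique class
\begin{equation}
\label{eqn:zeta}
\zeta\in H^1(V,L)\,,\quad L=(I^*)^{\otimes m}\,,\qquad\text{with}\quad
\langle\zeta,\delta^m\rangle=\xi\,,
\end{equation}
and $\zeta$ restricts to zero on every proper subgroup of~$V$. Here products of
classes take values in the tensor product of their coefficient modules, and
$\langle\,,\,\rangle$ is the product followed by evaluation. For any group with a
given map to $V$, we write $\zeta$ for the inflated class too.

\begin{lemma}
\label{lemma:kill}
Let $\Gamma$ be a group with a map to~$V$. Let $E$ be a product of modules, or a
finite product of bounded complexes, each coinduced from a subgroup whose image in
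$V$ is proper. Then multiplication by $\zeta$ annihilates
$H^*(\Gamma,M\otimes E)$ for every finite $V$-module~$M$.
\end{lemma}

\begin{proof}
Coinduction commutes with tensoring by $M$ and by~$L$. Under Shapiro's isomorphism,
multiplication by $\zeta$ becomes multiplication by its restriction, which is zero.
\end{proof}

\begin{proposition}
\label{prop:base}
If $1\leq t<p^h$, then $\zeta^t\neq0$ in $H^t(P,L^{\otimes t})$.
\end{proposition}

\noindent
The proof is independent of the rest of the paper, and is given in
Appendix~\ref{section:Lang}.

\section{An extension by a graph product}
\label{section:graph}
By the graph product on a finite graph we mean the group generated by the
vertices, subject to the relations that $x^p=1$ for each vertex~$x$ and that
adjacent vertices commute. Let $\Delta$ be the flag complex of the graph, and $C_p$
the cyclic group of order~$p$. We use two standard facts about polyhedral products;
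see \cite[\S2]{Davis}. First, $(BC_p,*)^\Delta$ is a classifying space for the graph
product. Second, $(\operatorname{Cone}C_p,C_p)^\Delta$ is a classifying space for
its commutator subgroup, and the Borel construction for the coordinatewise action of
the abelianization recovers the first space.

Pick a basis $\epsilon_1,\ldots,\epsilon_n$ of $A$, and set
$S=\{\epsilon_1,\ldots,\epsilon_n,\epsilon_1+\epsilon_2\}$. Note that $0\notin S$,
and that the differences of elements of $S$ generate~$A$. Let $W$ be the graph
product with generators $a_v,b_v,c_v$ for $v\in A$, in which all pairs of generators
commute except for the \emph{exceptional pairs}
\[
\{b_v,a_v\} \qquad\text{and}\qquad \{b_v,c_{v+\sigma}\}\quad(\sigma\in S)\,.
\]
Each generator lies in at most $n+2$ exceptional pairs. The group $A$ acts on $W$ by
translating subscripts, and it permutes the exceptional pairs freely.

Let $\mu$ be a generator of $F^*$. Define an $A$-equivariant homomorphism
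\[
\kappa\colon B\to W^{\ab}\,,\qquad
\kappa(f)=\prod_{v\in A} b_v^{\Tr f(v)}\,(a_vc_v)^{\Tr \mu f(v)}\,.
\]

\begin{notation}
For a group $W'$ with an action of $A$ and an equivariant surjection onto $W^{\ab}$,
set $\Gamma(W')=(B\times_{W^{\ab}}W')\rtimes A$. This is an extension of $P$ by the
kernel of $W'\to W^{\ab}$. Write $\Gamma=\Gamma(W)$ and $K=[W,W]$. For a generator
$x$ of $W$, let $x^*\colon B\to\f$ be the $x$-coordinate of~$\kappa$.
\end{notation}

\begin{lemma}
\label{lemma:forms}
The alternating forms $x^*\wedge y^*$ on $B$, one for each exceptional pair
$\{x,y\}$, are linearly independent.
\end{lemma}

\begin{proof}
The linear relations form an $A$-submodule of a free module. If there is a nonzero
relation, then there is a nonzero $A$-invariant one. So suppose that there are
$\gamma_\sigma\in\f$, zero outside $S\cup\{0\}$, such that for all $f,g\in B$
\[
\sum_\sigma\gamma_\sigma\sum_v
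\bigl(\Tr f(v)\,\Tr\mu g(v+\sigma)-\Tr g(v)\,\Tr\mu f(v+\sigma)\bigr)=0\,.
\]
Replace $f,g$ by $\alpha f,\alpha'g$ with $\alpha,\alpha'\in F$. The functions
$\alpha^{p^i}\alpha'^{\,p^j}$ with $0\leq i,j<n$ are linearly independent. Taking the
coefficient of $\alpha\alpha'^{\,\theta}$ gives
\[
\sum_\tau\gamma'_\tau\sum_v f(v+\tau)\,g(v)^\theta=0\,,\qquad\text{where}\quad
\gamma'_\tau=\mu^\theta\gamma_{-\tau}-\mu\gamma_\tau\,.
\]
Now take $g=T^{q-1}$ and $f=T^{\theta-1+\theta j}$ with $0\leq j<q/\theta$. Then
$g(v)^\theta=v^{Q-\theta}$. So the inner sum is minus the coefficient of
$v^{\theta-1}$ in $(v+\tau)^{\theta-1}(v^\theta+\tau^\theta)^j$, which is
$\tau^{\theta j}$. Hence $\sum_\tau\gamma'_\tau(\tau^\theta)^j=0$ for all
$0\leq j<q/\theta$. At most $2n+4\leq q/\theta$ of the $\gamma'_\tau$ are nonzero, so
all of them vanish by Vandermonde's determinant. Using this for both $\tau$ and
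$-\tau$, we get $\mu^{2\theta}\gamma_\tau=\mu^2\gamma_\tau$. As $0<2\theta-2<Q-1$, it
follows that $\gamma_\tau=0$.
\end{proof}

\begin{lemma}
\label{lemma:Frattini}
Every homomorphism $\Gamma\to\f$ factors through~$V$.
\end{lemma}

\begin{proof}
Let $W_B$ be the preimage of $\kappa(B)$ in $W$, and set $K'=[W_B,W_B]K^p$. This is
a normal subgroup of~$W$, and $K/K'$ is a module over $\f W^{\ab}$. Its module of
coinvariants is spanned by the commutators $[x,y]$ of the exceptional pairs.

Let $\phi$ be a linear form on the coinvariants. Composing $\phi$ with the commutator
map gives an alternating form on $W^{\ab}$ which vanishes on $\kappa(B)$. That is,
$\sum\phi([x,y])\,x^*\wedge y^*=0$. So $\phi=0$ by Lemma~\ref{lemma:forms}. As
$W^{\ab}$ is a finite $p$-group, it follows that $K=K'$.

Since $B$ is abelian, each commutator of elements of $W_B$ is a commutator
in~$\Gamma$. So every homomorphism $\Gamma\to\f$ kills $K$ and factors through~$P$.
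Now use Lemma~\ref{lemma:base}(a).
\end{proof}

\noindent
Let $\Delta$ be the flag complex for $W$, and $\Delta_J$ the full subcomplex on a set
$J$ of generators. The next lemma is a case of a known bound for independence
complexes~\cite{Engstrom}. We include the short proof.

\begin{lemma}
\label{lemma:connected}
If $j\geq0$ and $|J|>2(n+2)j$, then $\tilde H_{j-1}(\Delta_J)=0$.
\end{lemma}

\begin{proof}
We prove this for any system of exceptional pairs on $J$ in which each element lies
in at most $n+2$ pairs, by induction on the number of pairs. It is clear if $j=0$ or
if there are no pairs. Otherwise delete one pair $\{x,y\}$, obtaining a larger complex
$\Delta'$. Let $J'$ consist of the elements which are paired with neither $x$ nor~$y$.
Then $|J'|\geq|J|-2(n+2)$ and
$H_j(\Delta',\Delta_J)\cong\tilde H_{j-2}(\Delta_{J'})$. This group and
$\tilde H_{j-1}(\Delta')$ vanish by induction.
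\end{proof}

\begin{proposition}
\label{prop:Gamma}
One has $\zeta^{2r}\neq0$ in $H^{2r}(\Gamma,L^{\otimes2r})$.
\end{proposition}

\begin{proof}
Set $t=2r$ and $\ell=2(n+2)t$. Then $t+\ell<p^h$ by Eqn.~\eqref{eqn:parameters}.

The group $P$ acts on $Z=(\operatorname{Cone}C_p,C_p)^\Delta$ through
$W^{\ab}\rtimes A$, and the Borel construction is a classifying space for~$\Gamma$. For
a generator $x$, let $M_x=\f\langle x\rangle$ and let $I_x$ be its augmentation ideal.
The complex $I_x\hookrightarrow M_x$, in degrees $1$ and~$0$, is a subcomplex of the
cellular chains of the cone on $\langle x\rangle$, with acyclic quotient. So the
cellular chain complex of $Z$ has a quasi-isomorphic $P$-subcomplex $C$ with
\[
C_j=\bigoplus_{\sigma\in\Delta,\;|\sigma|=j}\;
\bigotimes_{x\in\sigma}I_x\otimes\bigotimes_{x\notin\sigma}M_x\,.
\]
Hence $H^*(\Gamma,M)=H^*(P,M\otimes C^*)$ for each finite $V$-module~$M$.

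Let $C^{(i)}$ be spanned by the tensors which have at least $i$ factors in the~$I_x$.
These are $P$-subcomplexes, $C/C^{(1)}=\f$, and
\[
C^{(i)}/C^{(i+1)}\cong\bigoplus_{|J|=i}\tilde C_{*-1}(\Delta_J)\otimes
\bigotimes_{x\in J}I_x\,.
\]
(This is a filtered form of the splitting in~\cite{BBCG}.) The group $P$ permutes the
summands through the action of $A$ on the sets~$J$. For $0<i\leq\ell$ no such $J$ is
$A$-invariant, because $\ell<Q$. So Lemma~\ref{lemma:kill} applies to the dual of
$C^{(i)}/C^{(i+1)}$. On the other hand, $C^{(\ell+1)}$ has no homology in degrees
$\leq t$, by Lemma~\ref{lemma:connected}.

Set $E=(C/C^{(\ell+1)})^*$, so that $\f\subseteq E\subseteq C^*$. Suppose that $\zeta^t$
vanishes on~$\Gamma$. As $C^*/E$ has no cohomology in degrees below~$t$, the class
$\zeta^t$ already vanishes in $H^t(P,L^{\otimes t}\otimes E)$. So
$\zeta^t\in H^t(P,L^{\otimes t})$ is in the image of the connecting map from
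$H^{t-1}(P,L^{\otimes t}\otimes E/\f)$. Applying Lemma~\ref{lemma:kill} to each of the
$\ell$ layers of $E/\f$, we see that $\zeta^\ell$ annihilates this group. Hence
$\zeta^{t+\ell}=0$ on $P$, contradicting Proposition~\ref{prop:base}.
\end{proof}

\section{Adding relations}
\label{section:relations}
We shall now find quotients $\Gamma\to\Gamma_1\to\Gamma_0$ such that the cohomology of
the kernel of $\Gamma_1\to\Gamma_0$ is very simple.

Let $Y\leq W$ be the graph product generated by the $b_v$ and the~$c_v$. Let $Y_v$ be
generated by all of these except~$b_v$. A bar denotes the image in the quotient
described by the next lemma.

\begin{lemma}
\label{lemma:Y}
There is a finite $p$-group quotient $\bar Y$ of $Y$, with $A$-stable kernel contained in
$[Y,Y]$, which has central elements $g_v$ ($v\in A$) of order~$p$ with the following
properties. The group $A$ permutes the $g_v$ by translation, and
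\[
g_v^i\notin\bar Y_v\bar Y_w\bar Y_v \qquad\text{whenever $w\neq v$ and $0<i<p$.}
\]
\end{lemma}

\begin{proof}
Consider the graph on the $b_v$ and $c_v$ whose edges are the exceptional pairs. It is
connected, since the differences of elements of $S$ generate~$A$. It is
vertex-transitive, since interchanging $b_v$ and $c_{-v}$ is an automorphism. So it has no
cut vertex. Hence there is a walk $x_1,x_2,\ldots,x_l$ in which $x_1$ occurs only once,
$x_2=x_l=b_0$, and every $b_v$ occurs.

Let $U$ be the group of upper unitriangular matrices of size $l+1$ over~$\f$. For a
generator $x$ of $Y$ set $n_x=\sum_{x_i=x}E_{i,i+1}$. Then $n_xn_y=0$ unless $\{x,y\}$ is
an exceptional pair. So $x\mapsto1+n_x$ defines a homomorphism $\rho\colon Y\to U$. We have
$\rho(x_1)=1+E_{1,2}$ and $[1+E_{1,i},\rho(x_i)]=1+E_{1,i+1}$. So the left-normed commutator
$g=[x_1,\ldots,x_l]$ has $\rho(g)=1+E_{1,l+1}$.

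Let $\bar Y$ be the image of $Y$ in $Y^{\ab}\times U^A$ under the $A$-translates of $\rho$,
and let $g_v$ be the image of the translate of $g$ by~$v$. Commutators of length $l$ in $U$
lie in its centre, which has order~$p$. So $g_v$ is central of order~$p$.

For the last property we may take $v=0$. If $b_w$ is one of $x_i,\ldots,x_{j-1}$, then every
matrix in $\rho(Y_w)$ has zero $(i,j)$-entry. So for a matrix in $\rho(Y_0)$, the
$(1,i)$-entry vanishes when $i>2$, and the $(j,l+1)$-entry vanishes when $j\leq l$. For a
matrix in $\rho(Y_w)$, the $(1,l+1)$- and $(2,l+1)$-entries vanish. Hence each matrix in
$\rho(Y_0Y_wY_0)$ has zero $(1,l+1)$-entry, unlike $\rho(g^i)$.
\end{proof}

\noindent
Define a graph $\cG_1$ as follows. The vertices over $v\in A$ are the pairs $(v,\alpha)$ with
$\alpha\in\bar Y/\bar Y_v$. Join $(v,\alpha)$ to $(w,\alpha')$ if $v\neq w$ and the cosets
$\alpha,\alpha'$ intersect. A \emph{block} over $v$ is an orbit of $\langle g_v\rangle$ on the
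vertices over~$v$; it has $p$ elements. Let $\cG_0$ be obtained from $\cG_1$ by joining any two
vertices in the same block.

If a vertex over $w\neq v$ were adjacent to two vertices of a block over $v$, then some $g_v^i$
with $0<i<p$ would lie in $\bar Y_v\bar Y_w\bar Y_v$. So Lemma~\ref{lemma:Y} shows that
\begin{equation}
\label{eqn:cliques}
\text{every clique of $\cG_0$ is a clique of $\cG_1$ or is contained in a block.}
\end{equation}

The group $\bar Y\rtimes A$ acts on both graphs and permutes the blocks. For $i=0,1$ let
$\Lambda_i$ be the graph product on $\cG_i$, and set $W_i=\Lambda_i\rtimes\bar Y$. There are
$A$-equivariant surjections
\[
W\to W_1\to W_0\to W^{\ab}
\]
whose composite is the natural map. The first sends $a_v$ to the vertex $(v,\bar Y_v)$, and the
last sends each vertex over $v$ to~$a_v$. Setting $\Gamma_i=\Gamma(W_i)$, we get surjections
$\Gamma\to\Gamma_1\to\Gamma_0\to P$. Let
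\[
R=\ker(\Gamma_1\to\Gamma_0)=\ker(\Lambda_1\to\Lambda_0)\,.
\]

\begin{proposition}
\label{prop:R}
One has $H_j(R)=0$ for $j\geq2$. The $\Gamma_0$-module $H_1(R)$ is a direct sum of at least
$p^{Q-1-nq}$ modules, each induced from a nonzero module for a finite $p$-subgroup of
$\ker(\Gamma_0\to V)$.
\end{proposition}

\begin{proof}
Take the polyhedral products as models for $B\Lambda_1\subseteq B\Lambda_0$. For a block $e$, let
$C_e\cong C_p^{\,p}$ be the subgroup of $\Lambda_0$ which it generates. By
Eqn.~\eqref{eqn:cliques}, $B\Lambda_0$ is obtained from $B\Lambda_1$ by attaching, for each~$e$,
the product $BC_e$ along the wedge of its $p$ factors.

The preimage of $B\Lambda_1$ in the contractible universal cover of $B\Lambda_0$ is a classifying
space for~$R$. To recover the universal cover, one attaches a contractible space $EC_e$ for each
element of the set
\[
\Sigma=\{(e,\lambda C_e)\mid e\text{ a block},\ \lambda\in\Lambda_0\}\,.
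\]
It is attached along a classifying space for the kernel $R_e$ of the map from the free product of
$p$ copies of $C_p$ onto~$C_e$. This kernel is a nontrivial free group. By excision,
\[
H_j(R)\cong\bigoplus_{(e,\lambda C_e)\in\Sigma}H_j(R_e)\qquad\text{for $j\geq1$.}
\]
This proves the first claim. The group $W_0\rtimes A$ acts on the universal cover, and permutes the
summands as it permutes~$\Sigma$. So $H_1(R)$ is a sum of induced modules, one for each
$\Gamma_0$-orbit on~$\Sigma$. The stabilizers are finite $p$-groups, since $C_e$, $\bar Y\rtimes A$
and the kernel of $\Gamma_0\to W_0\rtimes A$ are.

Each orbit meets the set $\Sigma_0$ of pairs whose block lies over~$0$. The elements of $\Gamma_0$
which carry one such pair to another are those of $B\times_{W^{\ab}}W_0$. Map a pair
$(e,\lambda C_e)\in\Sigma_0$ to the $a_v$-coordinates of the image of $\lambda$ in $W^{\ab}$, for
$v\neq0$. This is a well-defined surjection $\Sigma_0\to\f^{\,Q-1}$. An element of
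$B\times_{W^{\ab}}W_0$ lying over $f\in B$ translates the image by $(\Tr\mu f(v))_{v\neq0}$. So there
are at least $p^{Q-1}/|B|=p^{Q-1-nq}$ orbits. Moreover, if the element stabilizes a pair, then
$\lc(f)=0$ by Lemma~\ref{lemma:base}(b), and so it maps trivially to~$V$.
\end{proof}

\noindent
We also need to return from infinite groups to finite ones. The following lemma is a $p$-primary
form of Serre's goodness \cite[I, \S2.6]{Serre}. For graph products compare
\cite{Lorensen,Hamza}.

\begin{lemma}
\label{lemma:good}
Let $\Pi$ be an extension of $\Gamma_0$ by a finite $\f V$-module~$N$, and let $M$ be a finite
$\f V$-module. Then each class in $H^*(\Pi,M)$ is inflated from a finite $p$-group quotient of~$\Pi$.
\end{lemma}

\begin{proof}
Call a subgroup \emph{open} if it is normal of $p$-power index. Call a group \emph{good} if
$\varinjlim H^j(U)=0$ for all $j\geq1$, where $U$ runs over its open subgroups. An open subgroup is
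good if and only if the whole group is, as one sees by intersecting conjugates. It suffices to show
that $\Pi$ is good. For then the direct limit of the Lyndon--Hochschild--Serre spectral sequences
gives $\varinjlim H^*(\Pi/U,M)=H^*(\Pi,M)$.

First consider $\Lambda_0$. Its group algebra is a connected graded algebra, with $x-1$ in degree one
for each vertex~$x$. The functions on $\Lambda_0$ which factor through a finite $p$-group are those
which vanish on a power of the augmentation ideal. So they form the graded dual $E$ of $\f\Lambda_0$,
and $\varinjlim H^j(U)=H^j(\Lambda_0,E)$ by Shapiro's lemma. Each $H_j(\Lambda_0)$ is finite, so the
minimal graded free resolution of $\f$ has finite type. The complex of homomorphisms from this
resolution to $E$ is its graded dual, and is exact in positive degrees. So $\Lambda_0$ is good.

Hence $W_0$ is good, and so is its open subgroup $K_0=\ker(\Gamma_0\to P)$. This subgroup acts
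trivially on $N$, and the extension class in $H^2(K_0,N)$ vanishes on some open subgroup $U$ of~$K_0$.
The preimage of $U$ in $\Pi$ is then isomorphic to $N\times U$, which is good. So the preimage of $K_0$
is good, and therefore so is~$\Pi$.
\end{proof}

\section{Essential classes}
\label{section:essential}
Let $N$ be the direct sum of $2mr$ copies of the $V$-module~$I$. It can be generated by $4mnr$
elements. We have $m<2Q^2$, $r<Q$ and $2n\leq Q$, and so $4mnr<4Q^4\leq p^{4n+2}$. Also $\theta>4n$ and
$Q\geq\theta^2$, and so $Q-1-nq>3Q/4-1\geq4n+2$. Hence $H_1(R)$ has at least $4mnr$ summands of the kind
described in Proposition~\ref{prop:R}. Each of them maps onto $\f V$, because a nonzero module for a
finite $p$-group has a trivial quotient. So there is a $\Gamma_1$-equivariant surjection $R\to N$.

\begin{notation}
Let $\Pi$ be the quotient of $\Gamma_1$ by the kernel of this surjection. It is an extension of $\Gamma_0$
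by~$N$. Write $\bar\gamma$ for the image of $\gamma\in\Gamma_1$ in~$\Pi$. Set $\Gamma^+=N\rtimes\Gamma_1$,
and define a surjective homomorphism
\[
\pi\colon\Gamma^+\to\Pi\,,\qquad \pi(x,\gamma)=x\bar\gamma\,.
\]
\end{notation}

\begin{lemma}
\label{lemma:descent}
Let $M$ be a finite $V$-module and $y\in H^j(\Gamma^+,M)$. Then $\zeta y$ lies in the image of
$\pi^*\colon H^{j+1}(\Pi,L\otimes M)\to H^{j+1}(\Gamma^+,L\otimes M)$.
\end{lemma}

\begin{proof}
The projection $\Gamma^+\to\Gamma_1$ maps $\ker\pi$ isomorphically onto~$R$. So $H^*(\ker\pi)$ is $H^*(R)$,
with $\Pi$ acting through~$\Gamma_0$. By Proposition~\ref{prop:R} the spectral sequence of $\pi$ has only two
rows. It gives exact sequences
\[
H^j(\Pi,M)\xrightarrow{\ \pi^*\ }H^j(\Gamma^+,M)\xrightarrow{\ \partial\ }
H^{j-1}(\Pi,M\otimes H^1(R))\,,
\]
and $\partial(\zeta y)=\pm\zeta\,\partial y$. The module $H^1(R)$ is a product of modules coinduced from
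subgroups of $\Pi$ which map trivially to~$V$. So $\zeta\,\partial y=0$ by Lemma~\ref{lemma:kill}.
\end{proof}

\noindent
For $1\leq\alpha\leq2mr$ let $\delta_\alpha\in H^1(\Gamma^+,I)$ be the class of the cocycle which sends
$(x,\gamma)$ to the $\alpha$th component of~$x$. Divide the indices $\alpha$ into $r$ consecutive sets
$J_1,\ldots,J_r$ of size $2m$. Since $L^{\otimes2}$ is dual to $I^{\otimes2m}$, we may define
\[
y_j=\prod_{\alpha\in J_j}\delta_\alpha\in H^{2m}(\Gamma^+,I^{\otimes2m})\,,\qquad
\eta_j=\langle\zeta^2,y_j\rangle\in H^{2m+2}(\Gamma^+)\,.
\]

\begin{lemma}
\label{lemma:product}
The product $\eta_1\cdots\eta_r$ is not in the span of the other monomials of length $r$ in the~$\eta_j$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the graph with two vertices, joined by one edge for each element of~$V$. The group $V$ fixes
the vertices and permutes the edges by translation. Take one vertex as base point. Then $H_1(\Theta)=I$, and
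the Hurewicz map gives a homomorphism
\[
\pi_1(\Theta)^{2mr}\rtimes\Gamma_1\to N\rtimes\Gamma_1=\Gamma^+\,.
\]
The cohomology of the first group is the $\Gamma_1$-equivariant cohomology of $\Theta^{2mr}$. The base point and
the $1$-cycles span a quasi-isomorphic $V$-subcomplex of the chains of $\Theta$, with zero differential. So for
each $V$-module~$M$
\[
H^i_{\Gamma_1}(\Theta^{2mr},M)=\bigoplus_{J\subseteq\{1,\ldots,2mr\}}
H^{i-|J|}\bigl(\Gamma_1,(I^*)^{\otimes J}\otimes M\bigr)\,.
\]
The class $\delta_\alpha$ pulls back to the identity element of $H^0(\Gamma_1,I^*\otimes I)$, in the summand
$J=\{\alpha\}$. So $\eta_1\cdots\eta_r$ pulls back to $\pm\zeta^{2r}\in H^{2r}(\Gamma_1,L^{\otimes2r})$, in the
summand where $J$ is the whole index set. This class is nonzero by Proposition~\ref{prop:Gamma}, as $\Gamma_1$ is
a quotient of~$\Gamma$.

Any other monomial of length $r$ omits some~$\eta_j$. Its pullback comes from the product of the factors $\Theta$
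indexed outside $J_j$, and so it has zero component in that summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:descent} there are classes $\iota_j\in H^{2m+1}(\Pi,L\otimes I^{\otimes2m})$ with
$\pi^*\iota_j=\zeta y_j$. By Lemma~\ref{lemma:good} they are all inflated from classes $\bar\iota_j$ on one finite
$p$-group quotient $G$ of~$\Pi$. We may enlarge $G$ so that it maps onto~$P$, and then $G$ is nonabelian. As $G$ is a
quotient of $\Gamma$, Lemma~\ref{lemma:Frattini} shows that $V$ is its Frattini quotient. So $G$ has $2n$ generators,
and each proper subgroup of $G$ has proper image in~$V$.

Let $e_j\in H^{2m+2}(G)$ be the image of $\zeta\bar\iota_j$ under the evaluation map
$L\otimes L\otimes I^{\otimes2m}\to\f$. Then $e_j$ is essential, because $\zeta$ vanishes on every proper subgroup
of~$G$. The inflation of $e_j$ to $\Gamma^+$ is~$\eta_j$. Now apply Lemma~\ref{lemma:product}.
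\end{proof}

\section{The rate of growth}
\label{section:growth}
The following standard lemma is the basis of the upper bounds in~\cite{PY}.

\begin{lemma}
\label{lemma:complex}
Let $X$ be a $G$-CW-complex of dimension at most $s$ without fixed points. Then $\Ess(G)^{s+1}$ maps to zero in
$H^*_G(X)$.
\end{lemma}

\begin{proof}
The group $H^*_G(X^{(i)},X^{(i-1)})$ is a product of shifted cohomology groups of proper subgroups. So $\Ess(G)$
annihilates it. Now use induction on the skeleta.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:growth}]
Suppose that $G$ has at most $d$ generators and is not elementary abelian. Then it has a quotient $\bar G$ whose
Frattini subgroup has order~$p$.

If $\bar G$ is abelian, then $\beta\chi=0$ for some nonzero $\chi\in H^1(G)$. Let $G$ rotate a circle through~$\chi$.
The mod~$p$ Euler class is zero, so $H^*(G)$ injects into the equivariant cohomology of the circle. Hence
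$\Ess(G)^2=0$ by Lemma~\ref{lemma:complex}.

Otherwise $\bar G$ has an irreducible complex representation of degree $s$ with $1<s\leq p^{d/2}$. Then $G$ acts on
$X=\mathbb{C}P^{s-1}$ without fixed points, and $H^*(G)\to H^*_G(X)$ is injective by the projective bundle theorem.
Hence $\Ess(G)^{2s-1}=0$. This proves the upper bound.

For the lower bound, set $n=\lfloor d/2\rfloor$ and $h=\lfloor(n-4-\log_p(2n+4))/4\rfloor$. Let $r$ be the largest
integer with $r(4n+10)<p^h$. If $r\geq1$, then Eqn.~\eqref{eqn:parameters} holds and Theorem~\ref{theorem:main} gives
$\nu_p(d)\geq r+1$. For $r=0$ this inequality is trivial. So
\[
\nu_p(d)\geq\frac{p^h}{4n+10}\geq\frac{p^{n/4-2}}{(4n+10)^{5/4}}\geq\frac{p^{d/8-3}}{(2d+10)^{5/4}}\,.\qedhere
\]
\end{proof}

\appendix

\section{The calculation for the base group}
\label{section:Lang}
Here we prove Proposition~\ref{prop:base}. Fix $1\leq t<p^h$, and extend scalars to an algebraic closure $k$ of~$F$. We
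shall compute the cohomology of $P$ using polynomial cochains. In cohomological degree $t$ only polynomials of degree at
most $pt$ matter, and on these we can detect $\xi^t$ by restricting to a curve. See \cite[Part~I]{Jantzen} for the
cohomology of group schemes.

\subsection{Polynomial cochains}
Let $\bB$ be the vector group of tuples $b=(b_i)_{i\in\mathbb{Z}/n}$, where $b_i\in k[T]$ has degree less than~$q$.
Define $\varphi\colon\bB\to\bB$ by letting $\varphi(b)_i$ be $b_{i-1}$ with its coefficients raised to the $p$th power.
The Lang map $\wp(b)=b-\varphi(b)$ is \'etale and surjective, and $b\mapsto b_0$ identifies its kernel with~$B$.
Similarly, the map $\wp(z)_i=z_i-z_{i-1}^p$ on $k^n$ has kernel~$F$. Taking coefficients of $T^{q-1}$ gives a map
$\lc\colon\bB\to k^n$ which commutes with~$\wp$. The action of $A$ on $B$ extends to $\bB$ by
$(v\cdot b)_i=b_i(T-v^{p^i})$. It commutes with $\wp$ and preserves~$\lc$.

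Set
\[
\bX=\{(w,z)\in\bB\times k^n\mid\lc(w)=\wp(z)\}\,.
\]
This is an affine space. Its coordinates are the $z_i$ and the coefficients of $1,T,\ldots,T^{q-2}$ in the~$w_i$; we
denote the latter collectively by~$w'$. Let $V=F\times A$ act on $\bB$ through~$A$. Then $\bB\rtimes V$ acts on $\bX$ by
\[
b\cdot(w,z)=(w+\wp(b),\,z+\lc(b))\,,\qquad (c,v)\cdot(w,z)=(v\cdot w,\,z-c)\,.
\]
The action is transitive. The stabilizer of the origin is reduced, and consists of the elements $(f,(\lc(f),v))$ with
$f\in B$ and $v\in A$. So $\bX=(\bB\rtimes V)/P$.

Let $C=C^*(\bB,k[\bX])$ be the Hochschild complex, so that $C^j=k[\bB^j\times\bX]$. It is a complex of $kV$-modules. As
$\bX$ is affine, Shapiro's lemma gives
\begin{equation}
\label{eqn:Shapiro}
H^*(P,M)\cong H^*(\bB\rtimes V,\,M\otimes k[\bX])\cong H^*(V,M\otimes C)
\end{equation}
for each $kV$-module~$M$. Inflation from $V$ corresponds to the inclusion of the constants $k\to C$.

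Give degree one to the $z_i$ and to the coordinates of $\bB^j$, and degree $p$ to the coordinates~$w'$. The differential
does not increase degrees. Nor does the action of $V$, since the leading coefficient $z_i-z_{i-1}^p$ of $w_i$ has
degree~$p$. Let $C'\subseteq C$ be the $V$-subcomplex of polynomials of degree at most~$pt$.

\begin{lemma}
\label{lemma:degree}
One has $H^j(C/C')=0$ for $j\leq t$.
\end{lemma}

\begin{proof}
The associated graded complex of $C$ is the Hochschild complex for the action in which $b$ translates $w'$ by
$-\varphi(b)'$ and $z$ by $\lc(b)$. This action is transitive. Its stabilizer is the group scheme given by $\lc(b)=0$ and
$\varphi(b)'=0$, which is a product of copies of~$\alpha_p$. By Shapiro's lemma the graded complex computes the cohomology
of this product, compatibly with degrees. That cohomology is generated by classes in $H^1$ of degree one and classes in
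$H^2$ of degree~$p$. So the graded piece of degree $i$ has $H^j=0$ whenever $i>pj$.
\end{proof}

\subsection{A shifted cyclic subgroup}
We restrict to a shifted cyclic subgroup of $kV$, in the sense of Carlson~\cite{Carlson}. Pick $\lambda\in k\setminus F$,
and define
\[
X_1=-\sum_{v\in F^*}v^{-Q/p}\,[(0,v)]\,,\qquad
X_2=-\sum_{c\in F^*}c^{-p^h}\,[(c,0)]\,,\qquad X=X_1+\lambda X_2\,.
\]
If $(0,v)\cdot g$ is a polynomial in $v$ of degree less than $Q$, then $X_1g$ is the coefficient of $v^{Q/p}$. In the same
way $X_2$ extracts the coefficient of~$c^{p^h}$. In particular $X$ lies in the augmentation ideal, and $X^p=0$. Let $D$ be
the subalgebra of $kV$ generated by~$X$.

\begin{lemma}
\label{lemma:shifted}
The class $\xi^t$ has nonzero restriction to $\Ext^*_D(k,k)$.
\end{lemma}

\begin{proof}
A nonzero element of $H^1(V)$ has the form $\chi(c,v)=\Tr(\alpha c+\alpha'v)$ with $(\alpha,\alpha')\neq(0,0)$. Let $x$ be the
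generator of $V/\ker\chi$ with $\chi(x)=1$. Modulo $(x-1)^2$, the image of $X$ in $k[V/\ker\chi]$ is
$(\alpha'^{\,Q/p}+\lambda\alpha^{p^h})(x-1)$. This is nonzero, since $\lambda\notin F$. So $D\to k[V/\ker\chi]$ is an
isomorphism, and $\beta\chi$ restricts to a nonzero element of $\Ext^2_D(k,k)$. The even part of $\Ext^*_D(k,k)$ is a
polynomial ring, and the lemma follows.
\end{proof}

\subsection{Restriction to a curve}

\begin{lemma}
\label{lemma:curve}
The inclusion $k\to C'$ induces an injection $\Ext^*_D(k,k)\to\Ext^*_D(k,C')$.
\end{lemma}

\begin{proof}
Let $\cA$ be the infinitesimal additive group with coordinate ring $k[u]/(u^{p^{h+1}})$. It acts on the affine line, with
coordinate $y$, by $y\mapsto y+u$. Set $s=y-y^Q$. As $u^Q=0$, the action sends $s$ to $s+u$. Define maps $\cA\to\bB$ and
$\mathbb{A}^1\to\bX$ by
\[
b_i=u^{p^i}T^{q-1}\,;\qquad w=(sT^{q-1},0,\ldots,0)\,,\quad z_i=y^{p^i}\qquad(0\leq i<n)\,.
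\]
The first is a homomorphism, with $b_i=0$ for $i>h$ and $\wp(b)=(uT^{q-1},0,\ldots,0)$. So the second is equivariant, and we
get a chain map
\[
\rho\colon C\to C^*(\cA,k[y])\,.
\]
It commutes with the action of $F\leq V$, where $c\in F$ sends a polynomial $g(y)$ to $g(y+c)$.

We claim that $\rho(X_1g)=0$ for $g\in C'$. To compute $\rho((0,v)\cdot g)$, one evaluates $g$ at points with
$b_i=u^{p^i}(T+v^{p^i})^{q-1}$ and $w_0=s(T+v)^{q-1}$. Since $b_i=0$ for $i>h$, each coordinate is a polynomial in $v$ of degree
less than $p^hq$. So $\rho((0,v)\cdot g)$ is a polynomial in $v$ of degree less than $pt\cdot p^hq<p^{2h+1}q=Q/p$. This proves the
claim. So $\rho$ is $D$-linear on $C'$, if $X$ acts on the target as~$\lambda X_2$.

Next, the polynomials in $\rho(C')$ have degree at most $pt\cdot Q/p=tQ$ in~$y$. So they take values in the space of polynomials of
degree less than $(t+1)Q$. Multiplication identifies this space with $U\otimes k[y]_{<Q}$, where $U$ is spanned by
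$1,s,\ldots,s^t$. Both factors are stable under $\cA$ and~$F$, and $F$ acts trivially on~$U$. On $k[y]_{<Q}$ the element $X_2$ acts
as the Hasse derivative $\partial^{(p^h)}$. Reduction of the second factor modulo $y^{p^{h+1}}$ commutes with $\cA$ and with this
derivative. So we obtain a $D$-linear chain map
\[
C'\to C^*(\cA,E)\,,\qquad E=U\otimes k[y]/(y^{p^{h+1}})\,,
\]
where $X$ acts on $E$ as $1\otimes\lambda\partial^{(p^h)}$.

The second factor of $E$ is the regular representation of~$\cA$. So $E$ is an injective $\cA$-module, and the inclusion
$E^{\cA}\to C^*(\cA,E)$ is a quasi-isomorphism. Moreover $E^{\cA}$ has dimension $t+1$, with basis $(s\otimes1-1\otimes y)^i$ for
$0\leq i\leq t$. Since $t<p^h$, the derivative $\partial^{(p^h)}$ kills these elements. Hence $E^{\cA}$ is a trivial $D$-module, and
the constants are a direct summand of it. So the composite $k\to C'\to C^*(\cA,E)$ is injective on $\Ext^*_D(k,-)$.
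\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Suppose that $\zeta^t$ vanishes on~$P$. By Eqn.~\eqref{eqn:Shapiro} it maps to zero in $H^t(V,L^{\otimes t}\otimes C)$.
Lemma~\ref{lemma:degree} shows that $H^{t-1}(V,L^{\otimes t}\otimes C/C')=0$. So $\zeta^t$ already maps to zero in
$H^t(V,L^{\otimes t}\otimes C')$. Multiply by $\delta^{mt}$ and evaluate. By Eqn.~\eqref{eqn:zeta}, the class $\xi^t$ then maps to zero
in $H^*(V,C')$, and therefore in $\Ext^*_D(k,C')$. This contradicts Lemmas \ref{lemma:shifted}~and~\ref{lemma:curve}.
\end{proof}

\end{document}
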